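\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Subshifts of finite type as horseshoes on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, going back to P.~Blanchard, J.~Franks and D.~Fried, of which subshifts of finite type are conjugate to basic sets of Smale diffeomorphisms of surfaces. For mixing subshifts and orientation preserving diffeomorphisms, we prove that the answer depends only on the zeta function and on the invertible part of the transition matrix mod $2$. The only possible exceptions are subshifts that cover pseudo-Anosov maps. We also show that neither invariant can be dropped.
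\end{abstract}
\maketitle

\section{Introduction}

Zero-dimensional basic sets were described by R.~Bowen \cite{Bo}: each is conjugate to an irreducible subshift of finite type (abbreviated as an \textit{SFT}). R.~Williams \cite{Wi} showed that all irreducible SFTs appear on $S^3$. On a surface the strips of a Markov partition cannot pass over one another, and it has remained open to say which SFTs appear there.

In \cite{Ba}, S.~Batterson realized prescribed SFTs on surfaces after replacing them by a power. P.~Blanchard and J.~Franks \cite{BF} found SFTs which appear on no surface. Their obstruction involves the polynomial $\det(I-tA)$ mod $2$, where $A$ is a transition matrix. D.~Fried \cite{Fr} determined exactly which polynomials mod $2$ arise; see also \cite{BS}. Later, C.~Bonatti and R.~Langevin \cite{BL} characterized the Markov partitions of surface horseshoes, given together with the order and the orientation of their strips. None of these results realizes an SFT which is given only up to conjugacy and is otherwise arbitrary. There are three difficulties:
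\begin{itemize}
\item even shift equivalence does not determine the conjugacy class of a mixing SFT \cite{KR2};
\item the entropy is prescribed, so one cannot freely add crossings;
\item the number of orbits of each small period is prescribed exactly.
\end{itemize}

We show that only two elementary invariants matter: the zeta function, and the similarity class of the invertible part of $A$ mod $2$. \emph{If a mixing SFT is a basic set on an oriented surface of genus $g$, then either it covers a pseudo-Anosov map, or every mixing SFT with the same two invariants is a basic set in genus at most $g$} (Theorem \ref{inv}). The first alternative is impossible when the Perron eigenvalue is not an algebraic unit. Theorem \ref{criterion} gives a necessary and sufficient condition for realization. Theorem \ref{finite} shows that only finitely many periodic counts need to be matched exactly. Thus, outside the pseudo-Anosov case, the realization problem becomes a problem about characteristic polynomials and Jordan forms mod $2$. We do not obtain a closed list of the pairs of invariants that occur, nor an algorithm to recognize them.

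The geometric tool is J.~Franks' device of folding a strip so that it crosses a rectangle two more times \cite{F3}. The new ingredient is symbolic (Proposition \ref{key}): it produces a \emph{prescribed} conjugacy class by such folds. Its closest relatives are the Submatrix Theorem of M.~Boyle and D.~Handelman \cite{BH}, which works up to shift equivalence, and the work of K.~Kim and F.~Roush on free $\mathbb Z_p$ actions \cite{KR1}.

Section \ref{s2} collects definitions and known results. Section \ref{s3} treats matrices over $F_2[t]$, and Section \ref{s4} contains the symbolic construction. The main theorems are stated and proved in Section \ref{s5}. Section \ref{s6} gives two examples.

\section{Horseshoes of Smale diffeomorphisms}\label{s2}

Surfaces are closed, connected and oriented, and diffeomorphisms preserve orientation. Mixing SFTs are assumed to be infinite. For an SFT $X$ with matrix $A$, let $p_n(X)$ be the number of points fixed by $\sigma^n$, let $\log\lambda_X$ be the entropy, and let $\zeta_X=1/\det(I-tA)$. Put $F_2=\mathbb Z/2$ and
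\[
\M(X)=\operatorname{coker}(I-tA)\quad\text{over } F_2[t].
\]
This module is a shift equivalence invariant. It carries the same information as the similarity class of the invertible part of $A$ mod $2$.

A \textit{Smale diffeomorphism} has a hyperbolic chain recurrent set and satisfies strong transversality. A \textit{horseshoe} is an infinite, mixing, zero-dimensional basic set. We say that $X$ \textit{occurs in genus at most $g$} if it is conjugate to a horseshoe of a Smale diffeomorphism of a surface of genus at most $g$. A Smale diffeomorphism is \textit{simple} if its basic sets are periodic sinks, periodic sources and one horseshoe $\Lambda$.

For a simple diffeomorphism, a \textit{$u$-arch} is a segment of $W^u(\Lambda)$ which meets $\Lambda$ exactly in its two ends; \textit{$s$-arches} are defined likewise. An \textit{impasse} is a disk bounded by a $u$-arch and an $s$-arch whose interior misses $\Lambda$. The ends of a $u$-arch lie on stable manifolds of periodic points, and those of an $s$-arch lie on unstable manifolds of periodic points \cite[Chapter 2]{BL}.

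The first theorem below comes from the construction of an invariant neighborhood whose ends are filled by sinks and sources.

\begin{theorem}[C. Bonatti and R. Langevin {\cite[Chapter 3]{BL}}]\label{BL}
If $X$ occurs in genus at most $g$, then it is conjugate to the horseshoe of a simple diffeomorphism of a surface of genus at most $g$.
\end{theorem}

\begin{theorem}[C. Bonatti and E. Jeandenans {\cite[Theorem 8.3.1]{BL}}]\label{BJ}
A horseshoe $\Lambda$ without impasse is a finite-to-one extension of a pseudo-Anosov homeomorphism, one-pronged singularities being allowed. In particular $\lambda_\Lambda$ is an algebraic unit.
\end{theorem}

\begin{theorem}[R. Bowen and J. Franks \cite{BoF,F1}]\label{hom}
Let $f$ be a simple diffeomorphism of $\Sigma$ with matrix $A$. Let $\Sigma_0$ be a union of small disks around the sinks, and $\Sigma_1$ the complement of small disks around the sources. The action of $f$ on $H_1(\Sigma_1,\Sigma_0;F_2)$ is similar to the invertible part of $A$ mod $2$.
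\end{theorem}

We also need two results from symbolic dynamics; see \cite[\S\S10.1, 10.2]{LM}.

\begin{theorem}[W. Krieger, M. Nasu]\label{KN}
Let $Y$ be a mixing SFT and $Z$ an SFT.
\begin{enumerate}
\item If $\lambda_Z<\lambda_Y$ and $Z$ has no more orbits of any least period than $Y$, then $Z$ embeds in $Y$.
\item If the edge shift of a graph embeds in $Y$, then $Y$ is conjugate to the edge shift of a graph containing that graph.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $m:Y\to\{1,3,5,\dots\}$ be continuous. The SFT
\[
Y^m=\{(y,a)\in Y\times\mathbb Z^{\mathbb Z}: 0\le a_i<m(\sigma^iy)\text{ for all }i\}
\]
is called an \emph{odd blow-up} of $Y$.
\end{definition}

In a higher block presentation of $Y$, this replaces each edge by an odd number of parallel edges. So $Y^m$ contains $Y$, is mixing if $Y$ is, and satisfies $\M(Y^m)\cong\M(Y)$.

If $\M(X)\cong\M(Y)$, then $\zeta_X/\zeta_Y\in1+2t\mathbb Z[[t]]$. Hence there are unique integers $s_d$ with $\zeta_X/\zeta_Y=\prod_{d\ge1}\big((1-t^d)/(1-3t^d)\big)^{s_d}$. Equivalently,
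\begin{equation}\label{sd}
p_n(X)-p_n(Y)=\sum_{d\mid n}d\,s_d\,(3^{n/d}-1)\qquad(n\ge1).
\end{equation}

\begin{definition}
Let $X$ and $Y$ be mixing SFTs. We say that $X$ \emph{dominates} $Y$ if:
\begin{enumerate}
\item $\M(X)\cong\M(Y)$ and $\lambda_X>\lambda_Y$;
\item $s_d\ge0$ for all $d$;
\item whenever $s_d>0$, we have $\lambda_X^d>3$ and $Y$ has an orbit of least period $d$.
\end{enumerate}
\end{definition}

This relation involves $X$ only through $\zeta_X$ and $\M(X)$.

\section{Matrices over $F_2[t]$}\label{s3}

Let $R=F_2[t]$, and let $E_{ij}(x)$ denote an elementary matrix. Bounded generation of $SL_n(R)$ is due to B.~Nica \cite{Ni}. We need a version that is uniform in a congruence level. The proof follows the method of D.~Carter, G.~Keller and E.~Paige \cite{Mo}.

\begin{lemma}\label{bg}
For $n\ge3$ there is $c(n)$ with the following property. For every $k\geq1$, each $U\in SL_n(R)$ with $U\equiv I \bmod t^{2k}$ is a product of at most $c(n)$ matrices $E_{ij}(x)$ with $x\in t^kR$.
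\end{lemma}

\begin{proof}
Otherwise there are $k_s$ and $U_s$ for which $s$ factors do not suffice. In an ultrapower $R^*$ of $R$, put $q=(t^{2k_s})_s$. Let $\Gamma\subset SL_n(R^*)$ be the congruence subgroup of level $q$, and let $E$ be the normal closure of the matrices $E_{ij}(qx)$ in the elementary group. By \cite[Proposition 2]{Ti}, $E$ lies in the group generated by the $E_{ij}(x)$ with $x\in(t^{k_s})_sR^*$. So $(U_s)_s\in\Gamma-E$. We show that $\Gamma=E$.

The ring $R^*$ is a domain whose proper quotients have stable rank one. By \cite[\S2]{Mo}, $E$ is normal in $\Gamma$, and each class is represented by a block $Z=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\equiv I \bmod q$. The class is the Mennicke symbol $[a,b]$. It is multiplicative in each variable, depends on $a$ only mod $b$, and satisfies $[1,b]=1$.

A residue class prime to a polynomial contains irreducible polynomials of every large degree \cite[Theorem 4.8]{Ro}. So, after adding multiples of $qa$ to $b$ and $c$, we may assume that $b=q\pi$ and $c=q\pi'$, where in each coordinate $\pi,\pi'$ are irreducible of coprime degrees greater than $1$.

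Let $l$ be a sequence of positive multiples of $2^{\deg\pi}-1$. Write $Z^l=eI+fZ$; its first row is $(a_l,fb)$, where $a_l=e+fa$. We have $a_l\equiv a^l\equiv1 \bmod b$. Hence $[a_l,b]=[a_l,q]=1$, and so $[a_l,fb]=[a_l,fq]$. From $\det Z^l=1$ we get
\[
a_l^2=1+ef(a+d)+f^2(a^2+1)\equiv1\mod fq.
\]
Thus $Z^{2l}\in E$. By transposition, $Z^{2l'}\in E$ for multiples $l'$ of $2^{\deg\pi'}-1$. We can choose $l-l'=1$, so every element of $\Gamma/E$ has square $1$. Finally, every residue mod $\pi$ is a square, so $a\equiv a'^2 \bmod b$ for some $a'\equiv1\bmod q$. Therefore $[a,b]=[a',b]^2=1$.
\end{proof}

\begin{proposition}\label{alg}
Let $n\ge3$, and let $P,Q$ be $n\times n$ matrices over $R$ with isomorphic cokernels. Suppose that $P\equiv I \bmod t$ and $P\equiv Q\bmod t^{2k}$. Then $P$ can be changed into $Q$ by left and right multiplications by matrices $E_{ij}(t^m)$ with $m\ge k$, each matrix being used at most $2c(n)$ times.
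\end{proposition}

\begin{proof}
By the Smith normal form, $Q=U_0PW_0$, where $U_0,W_0$ are products of elementary matrices. Since $\det P$ is prime to $t$, we may apply the Chinese remainder theorem to each factor of $W_0$. This gives $W\in SL_n(R)$ with $W\equiv W_0\bmod\det P$ and $W\equiv I\bmod t^{2k}$. Then $U=QW^{-1}P^{-1}=U_0P(W_0W^{-1})P^{-1}$ has entries in $R$, has determinant $1$, and is congruent to $I$ mod $t^{2k}$. Apply Lemma \ref{bg} to $U$ and $W$, and split each entry into monomials.
\end{proof}

\section{Some properties of odd blow-ups}\label{s4}

In this section a \textit{graph} is a finite directed graph whose edges have positive integer lengths. We identify it with the matrix $A$ whose $(i,j)$ entry is $\sum t^{|e|}$, summed over the edges $e:i\to j$. Subdividing into edges of length one gives an SFT $X_A$, and $A$ is a \textit{presentation} of every SFT conjugate to $X_A$. We have $1/\zeta=\det(I-A)$ and $\M=\operatorname{coker}(I-A)$ over $R$. Distinct loops give distinct periodic orbits, whose least periods are their lengths.

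The following standard moves do not change the conjugacy class; see \cite{BW} and \cite[\S2.4]{LM}.
\begin{itemize}
\item To \textit{push} an edge $e:i\to j$ with $i\ne j$, replace it by the edges $ee'$, where $e'$ runs over the edges leaving $j$. This multiplies $I-A$ on the left by $E_{ij}(t^{|e|})$.
\item To \textit{pull} it, replace it by the edges $e'e$, where $e'$ runs over the edges entering $i$. This multiplies $I-A$ on the right by $E_{ij}(t^{|e|})$.
\item To \textit{detach} a set of edges entering $i$, redirect them to a new vertex $w$, and then give $w$ a copy of every edge leaving $i$.
\end{itemize}

An edge made by pushes and pulls represents a path of the original graph. If the new graph is strongly connected, distinct edges represent distinct paths, because the moves are conjugacies. Consider finitely many paths which start with $e$, do not return to $i$ before their ends, and are not prefixes of one another. Pushing $e$ and its descendants turns all of them into edges, and destroys no old edge except $e$. The dual statement holds for pulls.

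We often declare some edges \textit{protected}. All other edges, including new ones, are called \textit{free}.

\begin{lemma}\label{clear}
Order the vertices and fix $L$. By pushing and pulling free edges, we can arrange that every free edge shorter than $L$ is a loop. Each new edge represents a path whose interior vertices are higher than its lower end, and this end is no higher than the lower end of the edge from which it descends.
\end{lemma}

\begin{proof}
Take a shortest free edge which is not a loop. Push it if its terminal vertex is the higher end, and pull it otherwise. It is replaced by longer edges, so the process terminates. The last assertions are preserved at each step.
\end{proof}

We call this operation \textit{clearing up to $L$}.

\begin{lemma}\label{supply}
Let $X$ be a mixing SFT and $1<\mu<\lambda_X$. There are a set $V$ with $|V|\ge3$ and a number $m_0$ with the following property. Let $D$ be a graph on $V$ with no edge shorter than $m_0$, and with at most $\mu^m$ edges of length $m$ from any vertex to any vertex. Then $D$ is a subgraph of a presentation of $X$ with vertex set $V$.
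\end{lemma}

\begin{proof}
A high block presentation has a vertex $o$ and a cycle through at least two vertices which avoids $o$. There are infinitely many first return paths $u$ at $o$. Their lengths have greatest common divisor $1$, and $\sum\lambda_X^{-|u|}=1$. Choose a finite set $\mathcal L$ of them whose lengths have greatest common divisor $1$ and satisfy $\sum\mu^{-|u|}>1$, and choose one more, $z$. Turn these paths into loops by pushing. Delete the vertices that lie on no bi-infinite path, and let $V$ be the remaining set.

Pushing an edge $i\to o$ replaces it by several such edges, and a spare one can be pulled back to start at any vertex from which $i$ is reached without passing $o$. Together with the dual argument, this lets us assume that each $i\ne o$ has two edges to $o$ and two edges from $o$.

The words of $\mathcal L^*z$ are not prefixes of one another, and the number of those of length $m$ grows exponentially faster than $\mu^m$. For $i\ne o$, push one edge $i\to o$ along such words, followed when $j\neq o$ by a fixed edge $o\to j$. This makes all required edges $i\to j$. The edges $o\to j$ with $j\ne o$ are made dually, using $z\mathcal L^*$. For loops at $o$, make further edges $o\to j$ and push them along an edge $j\to o$.
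\end{proof}

\begin{proposition}\label{key}
Let $X$ and $Y_0$ be mixing SFTs, and let $1<\nu<\lambda_X$. There is $K_0$ with the following property. Suppose that $K\ge K_0$, and that $Y$ is a mixing SFT containing a copy of $Y_0$ such that:
\begin{enumerate}
\item $\M(Y)\cong\M(X)$;
\item $p_n(Y)=p_n(X)$ for $n<K$;
\item $p_n(Y)\le\nu^n$ for $n\ge K$.
\end{enumerate}
Then $X$ is conjugate to an odd blow-up of $Y$.
\end{proposition}

\begin{proof}
We construct a presentation $G'$ of $Y$ and a presentation $G'+B$ of $X$ on the same vertices, and then make $B$ even.

\emph{Step 1}. Choose a common subgraph.

Fix $\mu\in(\nu,\lambda_X)$, take $V$ and $m_0$ from Lemma \ref{supply}, and fix $o\in V$. Let $G$ be the graph on $V$ with all entries equal to $3t^r+t^{r+1}$. The shift $X_{2G}$ has no period smaller than $r$, and $p_n(X_{2G})\le2n|V|(8|V|)^{n/r}$. By Theorem \ref{KN}(1), it embeds in $Y_0$ for large $r$. Fix such an $r\ge m_0$ with $\mu^r\ge3$. Choose $K_0\ge r^2+3r$ so that $\mu^m\ge\nu^m+10$ for $m\ge K_0-r$. Now let $K$ and $Y$ be as in the statement.

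\emph{Step 2}. Detach the short orbits of $Y$.

By Theorem \ref{KN}(2), a presentation of $Y$ contains the subdivision of $2G$. After pushing, it contains $2G$. Protect one copy of $G$, and write the vertex set as $V\sqcup Q$.

Repeat the following as long as a free edge shorter than $K$ leaves $V\sqcup Q$. Take a shortest one; if it is a loop, detach it; then push it. It is replaced by longer edges, so the process stops. Let $P$ be the set of new vertices. Then:
\begin{itemize}
\item every free edge leaving $V\sqcup Q$ has length at least $K$;
\item each $w\in P$ has exactly one loop, and all other edges within $P$ go from a later vertex to an earlier one;
\item each $w\in P$ receives an edge shorter than $2K$ from the vertex it was detached from.
\end{itemize}
So the loops at $P$ correspond bijectively to the orbits of period less than $K$ outside $X_G$.

Delete the vertices of $Q$ that lie on no bi-infinite path, and call the resulting strongly connected graph $H$. Put $W=P\sqcup Q$. Choose $F_0\ge2K$ with $\mu^{F_0}\ge\nu^{F_0}+|Q|+10$, and put $b=F_0+K$.

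\emph{Step 3}. Construct $G'$.

Let $F$ be large, depending only on $H$ and the constants already chosen. Between any two distinct vertices of $V$ there is still a free edge. Pushing or pulling it leaves a longer such edge, because of the loops of $G$. Pull such edges backwards along paths that start at a given $w\in W$. We obtain arbitrarily long edges from $w$ to one vertex of $V$, and then, through that vertex, to the others. Dually, pushing gives edges from $V$ to $w$. In this way we create and protect edges $w\to i$ and $i\to w$ of length at least $F$, for all $w\in W$ and $i\in V$. Call them \textit{links}. Every edge created here has an end in $V$.

Choose $T\ge r^2+2F$ which also exceeds $r^2$ plus twice the length of every link. Let $L$ be large, depending on all previous choices, and put $L_0=L-b$. Clear up to $L$, with the order $V<Q<P$, and call the result $G'$.

By Lemma \ref{clear}, a new loop at a vertex of $P$ would represent a closed path within $P$ through another vertex. No such path exists. So $G'$ consists of:
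\begin{itemize}
\item $G$, the links, and one loop at each vertex of $P$;
\item further loops at $V\sqcup Q$, all of length at least $K$;
\item edges of length at least $L$.
\end{itemize}
By (3), $G'$ has at most $\nu^m$ loops of each length $m\geq K$. Its edges represent distinct paths of $H$, and $\lambda_Y\le\nu$. So it has at most $C\nu^m$ edges of length $m$, where $C$ depends only on $H$.

\emph{Step 4}. Construct a presentation of $X$ containing $G'$.

Let $L'$ exceed $L$ and all lengths in $G'$. Let $D$ consist of:
\begin{itemize}
\item the graph $G$;
\item two edges $i\to o$ of length $m$, for each $i\in V-\{o\}$ and $K-r\le m<K$;
\item a \textit{reserve} of $\lfloor\mu^m\rfloor$ edges $i\to j$ of length $m$, for all $i,j\in V$ and $K\le m\le L'$.
\end{itemize}
Take a presentation of $X$ on $V$ containing $D$. Protect $D$ and run the process of Step 2, with $Q$ empty. Afterwards all edges leaving $o$ have length at least $r$, so the edges of $D-G$ lie on no cycle shorter than $K$. By (2), the new vertices can be identified with $P$, with the same loop lengths.

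For each $q\in Q$, detach at $o$ a set of reserve edges. It consists of loops with the lengths of the loops of $G'$ at $q$, and one edge of length $F_0$ coming from another vertex. Call the new vertex $q$. Then push one reserve edge $j\to i$ of length $K$ for each pair $j\ne i$. Now every vertex of $V$ has an edge of length at most $b$ to every vertex of $W$. Every vertex of $W$ has an edge of length $r$ to every vertex of $V$, copied from $G$. Apart from the loops just prescribed, edges within $W$ go from later vertices to earlier ones.

We next make the remaining edges of $G'$. Those within $V$ are taken from the reserve. An edge from $V$ to $W$ is made by pushing a reserve edge, and an edge from $W$ to $V$ by pulling one. For an edge $w\to w'$ of length $m\ge L$, first make an edge $w\to o$ of the appropriate length, which is at least $m-b$, and then push it. We also set aside the following \textit{pairs} of parallel edges:
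\begin{enumerate}
\item[(a)] a pair $i\to o$ of length $m$, for each $i\in V-\{o\}$ and $K-r\le m<L_0$;
\item[(b)] a pair of length $T$ from each vertex $i\in V\sqcup W$ to a vertex $h(i)\in V-\{i\}$.
\end{enumerate}

An edge of length $m$ uses one reserve edge, of length between $m-b-r$ and $m$. For $m\ge F-b-r$, the demand for reserve edges of length $m$ is therefore at most $C'\nu^m$, with $C'$ independent of $F$ and $L$. So the reserve suffices when $F$ is large. For smaller $m$ it suffices by the choice of $K_0$ and $F_0$.

We have obtained a presentation $A=G'+B$ of $X$. From now on protect only $G'$ and the pairs. Every edge within $W$ which is shorter than $L_0$ is either a loop of $G'$ or goes from a later vertex to an earlier one. Clear up to $L_0$, with an order in which $V<W$. A new loop at $W$ represents a closed path within $W$ through another vertex, so its length is at least $L_0$. By (2), all orbits of period less than $K$ lie in $X_{G'}$. Hence:
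\begin{equation}\label{star}
\text{every free edge shorter than $L_0$ is a loop at $V$ of length at least $K$.}
\end{equation}

\emph{Step 5}. Make $B$ even below degree $L_0$.

Suppose that \eqref{star} holds and $B\equiv0\bmod(2,t^m)$, where $K\le m<L_0$. Then $B\equiv t^m\Delta\bmod(2,t^{m+1})$, with $\Delta$ diagonal and supported on $V$. By (1), $\det(I-A)\equiv\det(I-G')\bmod2$. So $\Delta$ has even trace.

For each $i\ne o$ with $\Delta_{ii}$ odd, take the pair $i\to o$ of length $m-r$. Push one of its edges and pull the other. The only edges of length at most $r$ with an end in $V$ are the edges of $G$ of length $r$. So all new edges have length at least $m$, and the new loops of length $m$ are three at $i$ and three at $o$. Now clear up to $L_0$ again. This creates only edges longer than $m$ with an end in $V$. Thus \eqref{star} is restored, and $B\equiv0\bmod(2,t^{m+1})$. By induction we reach $B\equiv0\bmod(2,t^{L_0})$.

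\emph{Step 6}. Make $B$ even.

Let $n=|V\sqcup W|$, which does not depend on $L$. By Proposition \ref{alg}, $I-A$ is changed into $I-G'$ mod $2$ by a sequence of multiplications by matrices $E_{ij}(t^m)$ with $m\ge\lfloor L_0/2\rfloor$, each used at most $2c(n)$ times.

Fix $i$, and let $e$ be an edge of its pair (b). Choose two loops of $G$ at $h(i)$, of lengths $r$ and $r+1$. For each $j\ne i$, choose an edge $g_j:h(i)\to j$ of $G$ or a link, different from these loops. Consider the paths $eug_j$, where $u$ is a word in the two loops. None is a prefix of another. If $L$ is large, at least $2c(n)$ of them end at $j$ and have any given length $m\ge\lfloor L_0/2\rfloor$. Push both edges of the pair in the same way, so that all the paths we need become edges. This does not change $A$ mod $2$. Do this for every $i$.

Each multiplication in the sequence can now be performed by pushing or pulling one of the prepared edges. We end with a presentation $G'+2B'$ of $X$, where $B'$ is a graph. All edges of $B'$ have length at least $K-r$, and those with an end in $W$ have length at least $T$.

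\emph{Step 7}. Recognize the blow-up.

For every vertex $i$, choose edges $a_i:i\to o$ and $b_i:o\to i$, which are links or edges of $G$ of length $r$. Choose loops $x,y$ of $G$ at $o$, of lengths $r$ and $r+1$. All these edges can be taken distinct. An edge $i\to j$ of $B'$ has length $k\ge|a_i|+|b_j|+r^2$. So there is a path $\omega_{ijk}=a_iub_j$ of length $k$ with $u\in\{x,y\}^*$. In a bi-infinite path of $G'$, two different occurrences of such paths never share an edge.

Let $\beta_{ijk}$ be the coefficient of $t^k$ in $B'_{ij}$. On $X_{G'}$, put $m=1+2\beta_{ijk}$ when $\omega_{ijk}$ begins at time $0$, and $m=1$ otherwise. Replace each of the $2\beta_{ijk}$ extra edges by $\omega_{ijk}$ with its own nonzero label. This is a conjugacy from $X_{G'+2B'}$ onto $(X_{G'})^m$.
\end{proof}

\begin{proposition}\label{dom}
If $X$ dominates $Y$, then $X$ is conjugate to an SFT obtained from $Y$ by finitely many odd blow-ups.
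\end{proposition}

\begin{proof}
Let $d_0$ be the least $d$ with $s_d>0$. Choose $\rho$ and $\nu$ with
\[
\max\{\lambda_Y,\ 3^{1/d_0},\ \lambda_X^{1/2}\}<\rho<\nu<\lambda_X,
\]
and let $K$ be large.

Let $Z$ be a mixing SFT with $\lambda_Z<\rho$, and let $\xi\in Z$ have least period $d\ge d_0$. Let $m_k$ equal $3$ on the cylinder of radius $k$ about $\xi$, and $1$ elsewhere. The subshifts $Z^{m_k}$ decrease to a subshift $Z_\infty$ with $\lambda_{Z_\infty}=\max\{\lambda_Z,3^{1/d}\}<\rho$. We have $p_n(Z_\infty)=p_n(Z)+d(3^{n/d}-1)$ if $d\mid n$, and $p_n(Z_\infty)=p_n(Z)$ otherwise.

Entropy is continuous along decreasing sequences of subshifts. So there are $k_0$ and $n_0\ge K$ such that, for $k\ge k_0$, we have $\lambda_{Z^{m_k}}<\rho$ and $p_n(Z^{m_k})\le\rho^n$ for all $n\ge n_0$. For large $k$ we also have $p_n(Z^{m_k})=p_n(Z_\infty)$ for all $n<n_0$.

Starting from $Y$, perform such a blow-up $s_d$ times for each $d<K$. By \eqref{sd}, the result $Y_K$ satisfies $p_n(Y_K)=p_n(X)$ for $n<K$. For $n\ge K$,
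\[
p_n(Y_K)\le\rho^n+p_n(Y)+\sum_{d\mid n,\ d_0\le d\le n/2}d\,s_d\,3^{n/d}.
\]
Here $ds_d\le p_d(X)=O(\lambda_X^d)$, and $\lambda_X^d3^{n/d}$ is largest at an end of the interval $[d_0,n/2]$. So the right side is $O(n\rho^n)$, uniformly in $K$. For large $K$, Proposition \ref{key} applies to $Y_K$, with $Y_0=Y$.
\end{proof}

\section{Main results: subshifts of finite type on surfaces}\label{s5}

We begin with two surgeries. The first is J.~Franks' folding of strips \cite{F3}, carried out on arbitrarily small rectangles.

\begin{lemma}\label{fold}
Let $f$ be a simple diffeomorphism of $\Sigma$ with horseshoe $\Lambda$. Every odd blow-up $\Lambda^m$ is conjugate to the horseshoe of a simple diffeomorphism of $\Sigma$.
\end{lemma}

\begin{proof}
Take a hyperbolic handle set $H^0$ for $\Lambda$ (see \cite{BoF} and \cite[Chapter 4]{F1}). This is a finite union of disjoint rectangles isolating $\Lambda$, whose images cross the rectangles in horizontal strips, with invariant unstable and stable cones about the horizontal and vertical directions. The sets $H^N=\bigcap_{|j|\le N}f^j(H^0)$ are of the same kind, and they shrink to $\Lambda$.

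For large $N$, the function $m$ is constant on each rectangle of $H=H^N$. Moreover, every orbit segment with both ends in $H^{N-1}$ stays in $H^0$. Otherwise, letting $N\to\infty$, we would find a point outside $\Lambda$ in the chain class of $\Lambda$.

Enlarge the rectangles slightly to get $H^+\subset H^{N-1}$. Let $\mathcal S\subset H^+$ be the left and right margins, where $f^N(x)\notin H^0$. Let $\mathcal U$ be the top and bottom margins, where $f^{-N}(x)\notin H^0$. Forward orbits from $\mathcal S$ and backward orbits from $\mathcal U$ never return to $H^+$. An orbit segment with both ends in $H^+$ has all its other points in $H$.

In each enlarged rectangle, the complement of $\mathcal U$ is a horizontal band. Since $m$ is odd, there is a diffeomorphism $z$, supported in the interior of $H^+$, which makes this band run back and forth across the rectangle $m$ times, with its turns in $\mathcal S$. We arrange that the part of the image band outside $\mathcal S$ consists of $m$ thin horizontal strips of $H$. We also arrange that these are the affine images of $m$ thin vertical strips of $H$.

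Consider an orbit of $z\circ f$ which lies in no basin of a sink or a source. It visits $H^+$ infinitely often in both directions. It never arrives in $\mathcal U$ and is never sent by $z$ into $\mathcal S$. Hence at every time it passes through one of the strips. If the strips are thin enough, $z$ preserves the cones and expands them as required. So these orbits form a hyperbolic set, coded by a point of $\Lambda$ and a choice of strip at each time. This set is conjugate to $\Lambda^m$. It contains every intersection of its stable and unstable manifolds, so $z\circ f$ is simple.
\end{proof}

The second surgery is a pruning in the sense of A.~de Carvalho \cite{dC}; see \cite{Me} for a differentiable version. What we need is control of the orbits that are lost.

\begin{lemma}\label{prune}
Let $f$ be a simple diffeomorphism of $\Sigma$ whose horseshoe $\Lambda$ has an impasse. Then $\Lambda$ dominates the horseshoe of a simple diffeomorphism of $\Sigma$.
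\end{lemma}

\begin{proof}
\emph{Step 1}. Enlarge the impasse.

Let $D$ be the impasse, bounded by a $u$-arch $\alpha\subset W^u(p')$ and an $s$-arch $\beta\subset W^s(p)$. Here $p,p'$ are periodic; let $O$ be the union of their orbits, and $\pi$ an even multiple of both periods. Let $x,y$ be the corners of $D$.

On each leaf $\Lambda$ has no isolated point, so distinct $u$-arches are disjoint, and so are distinct $s$-arches. It follows that $W^u(\Lambda)\cap D=\alpha$ and $W^s(\Lambda)\cap D=\beta$. It also follows that $D$ contains no periodic point and misses $f^j(\alpha)$ and $f^j(\beta)$ for $j\ne0$.

Each branch of $W^u(p)$ contains a point $q\notin\Lambda$ whose orbit misses $\alpha$. Let $\tau$ be a short transversal through $q$, lying in the basin of a sink. By the inclination lemma, $f^{-k\pi}(\tau)$ contains arcs $b_k$ which converge in $C^1$ to a slight extension of $\beta$. Choose the branch so that they converge from the side opposite to $D$. For large $k$, the forward images of $b_k$ stay close to the union of $\bigcup_{j\ge1}f^j(\beta)$, the set $O$, the orbit of $q$ and the sinks. This union is compact and misses $D$. Using $f^{-1}$, construct arcs $a_l$ converging to an extension of $\alpha$ in the same way.

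For large $l$ and $k$, subarcs of $a_l$ and $b_k$ bound a disk $D'\supset D$ close to $D$. The forward images of the $b_k$ side and the backward images of the $a_l$ side miss $D'$. The same holds for thin collars $\mathcal S$ and $\mathcal U$ of these sides in $D'$.

\emph{Step 2}. Prune.

Choose a diffeomorphism $z$, supported in the interior of $D'$, with $z(D'-\mathcal U)\subset\mathcal S$. An orbit of $z\circ f$ which meets $D'$ either comes from a source or goes to a sink. So the orbits outside the basins form the SFT $Y$ of those orbits of $\Lambda$ which avoid the clopen set $C=\Lambda\cap D'$. Once we know that $Y$ is mixing, $z\circ f$ is simple. Then $\M(Y)\cong\M(\Lambda)$ by Theorem \ref{hom}, because $z$ is supported in a disk containing no sink or source.

Code $\Lambda$ by Markov rectangles, and put $n=k\pi$ and $n'=l\pi$. Near $x$ or $y$, a stable leaf lies between $\beta$ and $b_k$ exactly when its image under $f^n$ lies between $W^s_{\rm loc}(p)$ and $\tau$. The analogous statement holds for unstable leaves. So there is a constant $c$, independent of $l$ and $k$, such that:
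\begin{itemize}
\item membership in $C$ is determined by the coordinates in $[-n'-c,n+c]$;
\item each point of $C$ agrees with $x$ or $y$ on $[-n'+c,n-c]$.
\end{itemize}

Choose $\ell$ so that a sequence all of whose $\ell$-blocks occur in $O$ belongs to $O$. Call the other $\ell$-blocks \textit{irregular}. After enlarging $c\ge\ell$, each point of $C$ has an irregular block in $[-c,c]$, and none in $[c,n-c]$ or in $[-n'+c,-c]$.

\emph{Step 3}. The subshift $Y$ is mixing for large $l$ and $k$.

Fix two periodic orbits outside $O$ with coprime periods. They lie in $Y$ for large $l,k$, since $C$ shrinks to $\{x,y\}$. Let $\xi$ be a point of one of them. For $\eta\in Y$, there are arbitrarily large times $t$ such that $\eta$ either has an irregular block in $[t-3c,t-2c]$ or has none in $[t-n-2c,t]$. Let $\eta'\in\Lambda$ agree with $\eta$ up to time $t$, and follow the orbit of $\xi$ after a connecting word of bounded length.

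Suppose that $\sigma^i\eta'\in C$. Then $i+n+c>t$, because $\eta\in Y$. The interval $[i+c,i+n-c]$ contains no irregular block, whereas $\xi$ has one in each period. So $i+n-c\le t+c_1$, for a constant $c_1$. For large $n$, this interval therefore contains $[t-3c,t-2c]$, and $[i-c,i+c]\subset[t-n-2c,t]$. Both alternatives for $t$ are contradicted. Hence $\eta'\in Y$.

The same argument works in backward time. So every word of $Y$ can be joined to $\xi$ in both directions. Thus $Y$ is irreducible, and it is mixing because it has coprime periods.

\emph{Step 4}. Count the lost orbits.

Fix a large $l$ and let $k\to\infty$. Then $Y$ increases, so it has orbits of all least periods beyond a bound independent of $k$. Put $\lambda=\lambda_\Lambda$ and $\delta_j=p_j(\Lambda)-p_j(Y)$. We have $\lambda_Y<\lambda$, since $Y$ is a proper subshift.

A periodic point of $C$ repeats its irregular block, so $\delta_j=0$ for $j\le n-3c$. The description of $C$ and the Perron--Frobenius theorem give positive constants $c_2,c_3$, independent of large $k$, with
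\[
\delta_j\le c_2\,j\,\lambda^{j-n}\ \text{ for all }j,\qquad
\delta_j\ge c_3\,\lambda^{j-n}\ \text{ for }j\ge2(n-3c).
\]
Thus $s_j=0$ for $j\le n-3c$, which gives condition (3) of domination for large $k$. Suppose that $s_d\ge0$ for all $d<j$, so that $2ds_d\le\delta_d$. In \eqref{sd}, the proper divisors of $j$ contribute nothing if $j<2(n-3c)$. Otherwise they contribute at most
\[
c_2\,j^2\,\lambda^{j/2-n}\,3^{j/(n-3c)},
\]
which is less than $\delta_j$ when $k$ is large. So $s_j\ge0$.
\end{proof}

\begin{theorem}\label{criterion}
A mixing SFT $X$ occurs in genus at most $g$ if and only if one of the following conditions holds.
\begin{enumerate}
\item $X$ is conjugate to a horseshoe without impasse of a simple diffeomorphism in genus at most $g$.
\item $X$ dominates a mixing SFT which occurs in genus at most $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The necessity}. By Theorem \ref{BL}, $X$ is the horseshoe of a simple diffeomorphism in genus at most $g$. If there is no impasse, (1) holds. Otherwise Lemma \ref{prune} gives (2).

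\emph{The sufficiency}. Case (1) is clear. In case (2), realize the dominated SFT by a simple diffeomorphism, using Theorem \ref{BL}. Then apply Proposition \ref{dom} and Lemma \ref{fold}.
\end{proof}

\begin{theorem}\label{inv}
Suppose that a mixing SFT $X$ occurs in genus at most $g$. Then either $X$ is a finite-to-one extension of a pseudo-Anosov homeomorphism, or every mixing SFT $X'$ with $\zeta_{X'}=\zeta_X$ and $\M(X')\cong\M(X)$ occurs in genus at most $g$.

In particular, among mixing SFTs whose Perron eigenvalue is not an algebraic unit, both realizability and the least genus depend only on $\zeta$ and $\M$, and are invariants of shift equivalence.
\end{theorem}

\begin{proof}
In case (1) of Theorem \ref{criterion}, apply Theorem \ref{BJ}. Condition (2) involves only $\zeta_X$ and $\M(X)$, so it also holds for $X'$.
\end{proof}

\begin{theorem}\label{finite}
Let $f$ be a simple diffeomorphism of $\Sigma$ whose horseshoe $\Lambda$ has an impasse. There are $K$ and $\nu$, with $\nu<\lambda_\Lambda<\nu^{3/2}$, such that a mixing SFT $X$ is conjugate to a horseshoe on $\Sigma$ whenever:
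\begin{enumerate}
\item $\M(X)\cong\M(\Lambda)$;
\item $p_n(X)=p_n(\Lambda)$ for $n<K$;
\item $\nu^n\le p_n(X)\le\nu^{3n/2}$ for $n\ge K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Y$ from Lemma \ref{prune}, and let $d_0$ be the least $d$ with $s_d>0$ for the pair $(\Lambda,Y)$. Choose $\nu<\lambda_\Lambda$ larger than $\lambda_Y$, $3^{1/d_0}$ and $\lambda_\Lambda^{2/3}$. For $d<K$, the pair $(X,Y)$ has the same numbers $s_d$ as $(\Lambda,Y)$.

Let $n\ge K$, and suppose that $s_d\ge0$ for $d<n$. Then $ds_d\le p_d(X)=O(\nu^{3d/2})$. So the proper divisors of $n$ contribute $O(n3^{n/d_0}+n\nu^{3n/4})=o(\nu^n)$ to \eqref{sd}, uniformly in $X$ and $K$. Also $p_n(Y)=o(\nu^n)$. Hence $s_n>0$ if $K$ is large. Since $\lambda_X\ge\nu$ and $Y$ has all large periods, $X$ dominates $Y$. Apply Proposition \ref{dom} and Lemma \ref{fold}.
\end{proof}

\begin{remark}
The surgeries are supported in disks away from the sinks and sources. So the diffeomorphism in Theorem \ref{finite} is isotopic to $f$ relative to them. Neither surgery uses an orientation, so Theorem \ref{finite} also holds for nonorientable surfaces and for orientation reversing $f$.
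\end{remark}

\section{Examples}\label{s6}

We show that neither invariant in Theorem \ref{inv} can be omitted. The first example uses J.~Franks' period doubling argument \cite{F2}.

\begin{example}
Let $A$ be the sum of the identity matrix and the matrix of a $4$-cycle. It is primitive, and nilpotent mod $2$. So its SFT has $\M=0$, like the full $2$-shift, and passes the tests of \cite{BF,Fr}. Nevertheless it occurs in no genus.

Indeed, for a simple diffeomorphism realizing it, Theorem \ref{hom} shows that $H_*(\Sigma_1,\Sigma_0;F_2)=0$. The rational homology then vanishes too, so the indices of the fixed points of $f^2$ in $\Lambda$ add up to zero. But $\operatorname{tr}A=\operatorname{tr}A^2=4$. So these points are four fixed saddles of $f$, each of index $-1$ for $f^2$.
\end{example}

\begin{example}
Let $C_1$ and $C_2$ be the companion matrices of $\phi=t^4+t+1$ and of $\phi^2$, and let $C_1^*$ be the inverse transpose of $C_1$. The matrices
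\[
T=C_1\oplus C_1\oplus C_1^*\oplus C_1^*,\qquad T'=C_2\oplus C_1^*\oplus C_1^*
\]
have the same characteristic polynomial. Let $\widetilde T$ be a $17\times17$ integer matrix with zero row sums which induces $T$ on $\mathbb Z^{17}/\mathbb Z(1,\dots,1)$. Add $2N$ to all its entries, with $N$ large, and let $X$ be the resulting SFT. Define $X'$ from $T'$ in the same way. Then $p_n(X)=p_n(X')=(34N)^n+\operatorname{tr}T^n$, and the invertible parts mod $2$ are $T$ and $T'$.

Since $T$ is symplectic, it is induced by a diffeomorphism in genus $8$. Fit this diffeomorphism to a handle decomposition with one $0$-handle and one $2$-handle \cite{SS}, and fold the strips until all intersection numbers are at least $2$. We obtain a horseshoe $Y$ with orbits of every period and with $\M(Y)\cong\M(X)$. By \eqref{sd}, $X$ dominates $Y$ for large $N$. So $X$ occurs in genus $8$.

Suppose that $X'$ is the horseshoe of a simple diffeomorphism. The reduced permutation modules of its sinks and of its sources are subquotients of $H_1(\Sigma_1,\Sigma_0;F_2)$. A permutation of at least two points has, on such a module, an eigenvalue of order $1$ or of prime order. All eigenvalues of $T'$ mod $2$ have order $15$. So there is just one sink and one source, and $T'$ mod $2$ is similar to a symplectic automorphism of $H_1(\Sigma;F_2)$. This is impossible, since $T'$ mod $2$ is not similar to its inverse. Thus $X'$ occurs in no genus, although $\zeta_{X'}=\zeta_X$.
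\end{example}

\end{document}
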